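\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{The weighted planar stochastic lattice with one crack is not a small world}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study distances in the dual of the weighted planar stochastic lattice WPSL1, in which a square is divided into $N$ blocks by successive horizontal or vertical cracks. On the basis of simulations this network was reported to be a small world, with mean geodesic path length $l\sim\ln N$. We prove that the growth is algebraic instead. There is a constant $\theta_0>0$ such that all but a vanishing fraction of the pairs of blocks are more than $N^{\theta_0}$ links apart. Moreover, the ensemble average of $l$ is $N^{\theta+o(1)}$ for an exponent with $0<\theta\le\sqrt2-1$. The lattice is a borderline case, because the blocks that span its whole width form a critical branching process. The proof rests on showing that a path of few blocks may run straight for a long way, but is very unlikely to turn.
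\end{abstract}

\maketitle

\section{Introduction}

A model of spreading or transport inherits much of its behavior from the structure on which it is placed. One of the first things to know about that structure is how far apart its sites are. For a network of $N$ nodes this is measured by the mean geodesic path length
\begin{equation}
l=\frac{1}{N(N-1)}\sum_{i\ne j}d_{ij},
\end{equation}
where $d_{ij}$ is the least number of links between $i$ and $j$. On a regular lattice $l$ is a power of $N$. A clustered network in which $l$ grows only as $\ln N$ is called a small world \cite{WS}.

Hassan, Hassan and Pavel introduced a disordered planar lattice, now called WPSL2, by repeatedly dividing rectangles with two perpendicular cracks \cite{HHP}. It and its variants continue to be used as backbones for percolation \cite{KH}. Mitra and Hassan proposed the version with one crack, WPSL1 \cite{MH}. Their simulations gave $l\sim N^{1/4}$ for the dual of WPSL2 but $l\sim\ln N$ for the dual of WPSL1, and they concluded that the latter is a small world. Essentially the same partition appears in fragmentation theory \cite{KB}, in models of martensite \cite{CH}, and in computer science as the relaxed 2-d tree \cite{DLM}. Those works concern the sizes of the blocks and the cost of searching them.

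Less is known about distances. Curien and Joseph bounded a distance along the sides of the rectangles of WPSL2, the random quadtree, and asked for its true order \cite{CJ}. Vazquez observed logarithmic distances in a related tessellation, but with the cracks as nodes rather than the blocks \cite{V}. The closest solved analogue of WPSL1 is the critical series-parallel graph, where links are doubled in series or in parallel with equal probability. Its distances grow more slowly than any power of its size \cite{AC}. We know of no previous proof that distances in WPSL1 grow either logarithmically or faster.

In this article we prove the following two statements about the dual of WPSL1.
\begin{itemize}
\item[(A)] \emph{There is $\theta_0>0$ such that the fraction of pairs with $d_{ij}\le N^{\theta_0}$ tends to zero in probability. In particular, $l\ge N^{\theta_0}/2$ with probability tending to one.}
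\item[(B)] \emph{The following limit exists and satisfies the stated bounds:}
\begin{equation}
\theta=\lim_{N\to\infty}\frac{\ln\Ex\,l}{\ln N},\qquad 0<\theta\le\sqrt2-1 .
\end{equation}
\end{itemize}
Statement (A) holds for free and for periodic boundaries. Statement (B) is for free boundaries. Its upper bound carries over to periodic ones, which only add links.

Three of our tools are borrowed. Independent annuli are standard in percolation theory. The existence of $\theta$ follows the submultiplicativity method used for critical long-range percolation \cite{DS,B}. The eigenfunction in Sec.~V is of the type found for partial match queries \cite{CJ,DLM}. The number $\sqrt2-1$ also occurs in Ref.~\cite{CJ}, but for a different graph and from a different equation.

The article is arranged as follows. Section II describes the lattice and its paths. Section III contains the main estimate, which says that short paths rarely turn. In Sec.~IV we deduce (A), and in Sec.~V we prove (B). Section VI gives our conclusions.

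\section{Weighted planar stochastic lattice by a single crack: WPSL1}

It is convenient to separate the shapes of the blocks from the order in which they appear. Cut the unit square by a vertical or a horizontal crack, each with probability $1/2$, at a uniformly distributed position. Cut both children independently in the same way, and continue forever. This gives a binary tree of closed rectangles, which we call \emph{blocks}. We write $|B|$ for the area of a block $B$.

The $2^n$ blocks of generation $n$ form a tiling $\mathcal P_n$. The lattice WPSL1 with $N$ blocks, denoted $\mathcal L_N$, is obtained from the same tree in $N-1$ steps. At each step one current block is picked with probability equal to its area and is replaced by its children. We call the members of whichever tiling is under discussion its \emph{cells}.

In $\mathcal P_n$, a block of generation $j$ stretched onto the unit square carries a copy of $\mathcal P_{n-j}$. We say that it has \emph{depth} $n-j$. Given the cracks of their ancestors, non-overlapping blocks carry independent copies. A quantity attached to a block is computed from the cells inside it, in the stretched coordinates. A subscript on such a quantity denotes the depth.

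Two cells are adjacent if they share a segment. A \emph{path} from a point $a$ to a point $b$ is a sequence of distinct cells, consecutive ones adjacent, of which the first contains $a$ and the last contains $b$. Its \emph{cost} is its number of cells, and $d(a,b)$ is the least cost. A \emph{crossing} is a path between opposite sides. Let $X^h$ and $X^v$ be the least costs of a left-right and a bottom-top crossing, and let $X=\min(X^h,X^v)$. We shall use three elementary facts.
\begin{itemize}
\item[(i)] Almost surely no point lies in four cells, so cells that meet are adjacent and $d$ obeys the triangle inequality. Refining a tiling cannot decrease $d$.
\item[(ii)] Given a coarser tiling by blocks, a path splits into maximal runs inside single blocks, which we call \emph{pieces}. We choose a point on the common edge between consecutive pieces. If the path joins boundary points of the square, each piece joins boundary points of its block. The costs of the pieces add up to that of the path.
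\item[(iii)] A left-right and a bottom-top crossing of a block share a cell. Indeed, a path can be drawn as a curve through the interiors of its cells and of their common edges, and the two curves must meet.
\end{itemize}

The easy way to bound distances from below is to show that all cells are small. This fails here. A block spanning the whole width has either two such children or none, with equal probability. Hence every generation contains on average one cell that crosses the square by itself.

\section{Geometric properties of paths in WPSL1}

\subsection{Weights and the main estimate}

Throughout this section the tiling is $\mathcal P_n$. We fix
\begin{equation}
s=\frac1{80000},\qquad q=400,\qquad \rho=0.999,\qquad p=\kappa q,
\end{equation}
where the large number $\kappa$ will be chosen last. Note that $sq=1/200$, that $\rho^6>0.98$, and that
\begin{equation}\label{rho0}
\rho_0:=\frac12+\frac12\Big(\frac1{1+sq}+\frac1{1+q}\Big)=0.9987\ldots<\rho .
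\end{equation}

A path from $a=(a_1,a_2)$ to $b=(b_1,b_2)$ has \emph{horizontal weight} $|a_1^s-b_1^s|$ and \emph{vertical weight} $|a_2^s-b_2^s|$. Its weight is at most the sum of the weights of its pieces. For $x,x',u\in[0,1]$, comparison of derivatives gives $|x-x'|\le|x^s-x'^s|/s$ and
\begin{equation}\label{scale}
|(ux)^s-(ux')^s|=u^s|x^s-x'^s|,\qquad
|(u+(1-u)x)^s-(u+(1-u)x')^s|\le(1-u)|x^s-x'^s| .
\end{equation}
Thus a weight measured in a parent is at most the weight measured in the child.

With $b$ ranging over the boundary of the square, define
\begin{equation}\label{Y}
Y=\max\Big\{\sup_{a\in\text{bottom},\,b}\frac{|a_1^s-b_1^s|}{d(a,b)^\kappa},\ \
\sup_{a\in\text{top},\,b}\frac{|a_1^s-b_1^s|}{\max(d(a,b),3X^v)^\kappa}\Big\}\le1 .
\end{equation}
Let $Z$ be the largest value that the first supremum takes when the eight symmetries of the square are applied to the tiling. A path of cost $k$ between boundary points then has the following properties.
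\begin{itemize}
\item[(P1)] If it has an endpoint on a horizontal side, its horizontal weight is at most $Zk^\kappa$. The same holds with ``vertical'' in both places.
\item[(P2)] If it is not a crossing, then $\|a-b\|_\infty\le Zk^\kappa/s$. Indeed, in each coordinate either (P1) applies or there is no displacement.
\item[(P3)] If it is a crossing parallel to the first crack and uses both children, then some child has $Zk^\kappa\ge1$. Indeed, every piece has an endpoint on the crack, so (P1) applies to all of them.
\end{itemize}
Here and below, bounds for pieces of costs $k_i$ are added by means of $\sum k_i^\kappa\le(\sum k_i)^\kappa$.

Finally, let $T(k)$ be the event that some path of cost at most $k$ joins two adjacent sides and uses both children of the square. The main estimate is that, for a sufficiently large $\kappa$ and all $n\ge0$ and $y,k>0$,
\begin{equation}\label{main}
\Pb(Y_n>y)\le\rho^ny^{-q},\qquad \Pb(T_n(k))\le\rho^nk^p .
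\end{equation}

We prove it by induction on $n$. For $n=0$ it holds because $Y\le1$ and $T$ is empty. Now fix $n\ge1$ and assume Eq.~(\ref{main}) at all smaller depths. By symmetry,
\begin{equation}\label{Z}
\Pb(Z_m\ge y)\le8\rho^my^{-q}\qquad(m<n).
\end{equation}
Fix $k$ and put $\phi=\rho^nk^p$. With $y=k^{-\kappa}$, both bounds in Eq.~(\ref{main}) equal $\phi$, so we may assume $\phi<1$. Constants $C$ do not depend on $\kappa$, $n$ or $k$. The symbol $o(1)$ denotes a quantity that tends to zero as $\kappa\to\infty$, uniformly in $n$ and $k$.

In the next three subsections we assume $k\ge2$. The events for which they supply bounds to Sec.~III\,E are empty when $k<2$. Put
\begin{equation}
J=\Big\lfloor\frac{\ln(2^p/\phi)}{6\ln(1/\rho)}\Big\rfloor,\qquad
\eta=\phi^{1/2}\Big(\frac{2\sqrt2}{3}\Big)^p=o(1).
\end{equation}
Then $J\to\infty$ uniformly as $\kappa\to\infty$. Since $\rho^n\le2^{-p}\phi$, we have $n\ge6J$. Also
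\begin{equation}\label{J}
0.98^J\le\rho^{6J}\le C2^{-p}\phi,\qquad \rho^m(2k/3)^p\le\eta\quad\text{for }m\ge n-3J .
\end{equation}

\subsection{Straight crossings}

Call a block \emph{regular} if $Z(2k/3)^\kappa<s/4$. By Eqs.~(\ref{Z}) and (\ref{J}), a block of depth $n-3J\le m<n$ is irregular with probability $O(\eta)$. We show that
\begin{equation}\label{cross}
\Pb(X_m\le k/3)\le C(J^{-1/2}+\eta^{1/2})=o(1)\qquad(m\ge n-2J).
\end{equation}
We may assume that $\eta$ is small. Call a crossing \emph{cheap} if it costs at most $k/3$, and let $\psi_m=\Pb(X^h_m\le k/3)$. This is non-increasing in $m$. Take $n-3J\le m\le n-2J-2$.

Suppose a square has cheap crossings in both directions. By (iii), some bottom point $a$ is joined to both vertical sides at cost at most $2k/3$. One of the weights $a_1^s$ and $1-a_1^s$ is at least $1/2$, so the square is irregular. Hence $2\psi_m-1\le O(\eta)$, and so $\psi_m\le2/3$.

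Let $\pi_m$ be the probability that a square of depth $m+1$ has a cheap left-right crossing and that all such crossings lie in its lower third. This happens if the first crack is horizontal and below height $1/3$, both children are regular, and only the lower child has a cheap left-right crossing. Here we have used (P3). Therefore
\[
\pi_m\ge\tfrac16\psi_m(1-\psi_m)-O(\eta)\ge\tfrac1{18}\psi_{n-2J}-O(\eta).
\]
The same probability applies to the upper third.

Now consider a square of depth $m+2$ with regular children. If its crack is horizontal, a cheap left-right crossing lies in one child, by (P3). If its crack is vertical, the first and last pieces cross the two children. By (P1), the pieces in between change the height by less than $1/4$. There is therefore no cheap left-right crossing if those of the left child lie in the lower third and those of the right child in the upper third. It follows that
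\[
\psi_{m+2}\le\tfrac12(2\psi_{m+1}-\psi_{m+1}^2)+\tfrac12(\psi_{m+1}^2-\pi_m^2)+O(\eta)
=\psi_{m+1}-\tfrac12\pi_m^2+O(\eta).
\]
Summing over the $J-1$ values of $m$ shows that some $\pi_m^2$ is at most $2/(J-1)+O(\eta)$. This proves Eq.~(\ref{cross}).

\subsection{Barriers around a corner}

Let $B$ be a block of depth between $n-J$ and $n-1$, with lower left corner $o$. Let $B=B_0\supset B_1\supset\cdots$ be the blocks containing $o$. Let $S_j$ be the sibling of $B_j$, and $v_j$ the height of $B_j$ in the coordinates of $B$. For even $j\le J-2$ we say that there is a \emph{barrier} at $j$ if
\begin{itemize}
\item $B_j$ is cut vertically and $B_{j+1}$ horizontally, both at a relative position below $1/2$, and
\item $S_{j+1}$ and $S_{j+2}$ are regular and have no cheap crossing.
\end{itemize}
These events are independent. By Eq.~(\ref{cross}) each has probability $1/16-o(1)\ge1/20$.

Let $\tau=j+2$, where $j$ is the position of the third barrier, and let $\tau=\infty$ if there are fewer than three. The event $\{\tau>i\}$ is independent of the interior of $B_i$. Since $\sqrt{0.95}<0.98$, the binomial distribution gives
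\begin{equation}\label{tau}
\Pb(\tau>i)\le C\,0.98^i\qquad(i\le J).
\end{equation}
Also $\Ex\,v_i^{-1/50}=(99/98)^i$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{vtau}
\Ex[v_\tau^{-2sq};\tau\le J]\le\sum_{i\le J}\big(\Ex\,v_i^{-1/50}\big)^{1/2}\,\Pb(\tau\ge i)^{1/2}\le C\sum_i0.99^{i/2}<\infty .
\end{equation}

A \emph{walk} in $B$ is a continuous succession of two kinds of moves: paths between boundary points, which have no cells in common, and jumps along the left side. Barriers have the following effect.

\emph{Suppose that $\tau\le J$. A walk that starts in $B_\tau$, uses at most $k$ cells, and has jumps of total vertical weight less than $sv_\tau^s/4$ cannot reach the top or right side of $B$.}

To see this, suppose it does, and draw it as a curve. Let $j$ be one of the first three barriers. Take the portion of the curve that ends on first reaching the top or right side of $B_j$ and begins at the last earlier visit to $B_{j+2}$. In the coordinates of $B_j$ its displacement is at least $1/2$. Its jumps have total length at most their weight divided by $sv_j^s$, which is less than $1/4$.

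The rest of this portion consists of paths between boundary points of $S_{j+1}$ or of $S_{j+2}$. If they used at most $k/3$ cells, none would be a crossing, and by (P2) and regularity their total displacement would be less than $1/4$. That is impossible. So each of three non-overlapping regions contains more than $k/3$ cells of the walk, a contradiction.

\subsection{Paths that turn across a crack}

Consider a square of depth $n'$, with $n-J<n'\le n$, whose first crack is vertical. Put $\phi'=\rho^{n'}k^p\ge\phi$. Call one child $B$ and the other $A$. After a reflection, $B$ is on the right and its corner $o$ is the foot of the crack.

Let $\Gamma$ be a path of cost at most $k$ that starts on the bottom side, uses both children, and ends in $B$ on its top or right side. Let $k_A$ be its total cost in $A$. Let $k_1$ be the cost of its first piece $\Gamma_1$ if that piece lies in $B$, and let $k_1=0$ otherwise. We claim that one of the following two events occurs:
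\begin{align}
E(k_1)&=\{\tau>J\}\cup\bigcup_{i<J}\big\{\tau>i\text{ and }T(k_1)\text{ holds in }B_i\big\},\label{E}\\
F(k_A)&=\{\tau\le J\text{ and }Z(A)\,k_A^\kappa\ge sv_\tau^s/4\}.\label{F}
\end{align}
Replace each piece in $A$ by a jump along the crack between the same heights. This gives a walk in $B$, which starts at $o$ if $\Gamma_1$ lies in $A$. By (P1) its jumps have total weight at most $Z(A)k_A^\kappa$.

If $\tau\le J$ and $F(k_A)$ fails, the walk cannot start in $B_\tau$. Then $\Gamma_1$ lies in $B$ but not in $B_\tau$. Let $i<\tau$ be the last index such that $\Gamma_1$ lies in $B_i$. The piece $\Gamma_1$ joins the bottom and left sides of $B_i$, so one of its end cells is in $B_{i+1}$. It also uses $S_{i+1}$. Thus $T(k_1)$ holds in $B_i$, which proves the claim.

Both events increase with their arguments. For fixed $x\le k$, the induction hypothesis and Eqs.~(\ref{J}) and (\ref{tau}) give
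\begin{equation}\label{PE}
\Pb(E(x))\le C\,0.98^J+C\sum_i0.98^i\rho^{n'-1-i}x^p\le o(1)\phi+C\rho^{n'}x^p .
\end{equation}
Since $A$ and $B$ are independent, Eqs.~(\ref{Z}) and (\ref{vtau}) give
\begin{equation}\label{PF}
\Pb(F(x))\le C\rho^{n'}x^p,\qquad \Pb\big(F(k),\,X(B)\le k/3\big)=o(1)\phi' .
\end{equation}
For the second bound we have applied the Cauchy--Schwarz inequality to $\Ex[v_\tau^{-sq};\tau\le J,X(B)\le k/3]$ and used Eq.~(\ref{cross}). We draw two conclusions.
\begin{itemize}
\item[(a)] The probability that some such $\Gamma$ has $k_1\le2k/3$ and $k_A\le2k/3$ is $o(1)\phi'$.
\item[(b)] Outside an event of probability $o(1)\phi'$, the existence of such a $\Gamma$ ending on the right side implies $E(k_1)$, and hence $E(k)$. The event $E(k)$ depends only on the interior of $B$ and has probability at most $C\phi'$.
\end{itemize}
For (b), observe that the last piece crosses $B$. Either $k_A\le2k/3$ or this crossing is cheap, so Eq.~(\ref{PF}) applies.

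We can now show that
\begin{equation}\label{T}
\Pb(T_n(k))=o(1)\phi .
\end{equation}
By symmetry it suffices to treat $n'=n$ and a path $\Gamma$ as above that ends on the right side. By (b) and Eq.~(\ref{PE}), paths with $k_1\le2k/3$ contribute $o(1)\phi$. So let $k_1>2k/3$. The last piece $\Gamma_f$ is then a cheap left-right crossing of $B$, and it has no cell in common with $\Gamma_1$.

Outside an event of probability $o(1)\phi$, the argument above gives an index $i<J$ with $\tau>i$ such that $\Gamma_1$ realizes $T(k)$ in $B_i$. Fix an integer $I$. The indices $i\ge I$ contribute at most $C(0.98/\rho)^I\phi$.

For $i<I$, first discard the event that some $B_j$ or $S_j$ with $j\le I$ has $Z(k/3)^\kappa\ge1$. It has probability $o(1)\phi$ for fixed $I$. Then \emph{one of $S_1,\dots,S_{i+1}$ has a cheap crossing}. Indeed, suppose $\Gamma_f$ is a left-right crossing of $B_{j-1}$, as it is for $j=1$. If $B_{j-1}$ is cut vertically, part of $\Gamma_f$ crosses $S_j$. If it is cut horizontally, (P3) shows that $\Gamma_f$ lies in $S_j$ or in $B_j$, and in the latter case we repeat the argument. That case cannot occur for $j=i+1$. For then $\Gamma_1$ would contain a bottom-top crossing of $B_{i+1}$, and would share a cell with $\Gamma_f$.

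A cheap crossing of $S_j$ with $j\le i$ has probability $o(1)$ and is independent of the event $T(k)$ in $B_i$. This possibility therefore contributes $o(1)\phi$.

For $j=i+1$ we apply (b) to the square $B_i$, with $B_{i+1}$ in the role of $B$ and $S_{i+1}$ in the role of $A$. If the crack of $B_i$ is horizontal, we first exchange the axes. Outside an event of probability $o(1)\phi$, the existence of $\Gamma_1$ implies an event in the interior of $B_{i+1}$ of probability at most $C\rho^{-I}\phi$. That event is independent of $S_{i+1}$, so the contribution is again $o(1)\phi$.

Altogether $\Pb(T_n(k))/\phi\le C(0.98/\rho)^I+o(1)$ for every fixed $I$. This proves Eq.~(\ref{T}).

\subsection{Completion of the induction}

Put $y=k^{-\kappa}$ and suppose that $Y_n>y$. Then there is a path $\Gamma$ from $a$ to a boundary point $b$, of cost at most $h$ and horizontal weight greater than $yh^\kappa$. Either $a$ is on the bottom, or $a$ is on the top and $X^v\le h/3$. Since weights are at most one, $yh^\kappa<1$ and $h<k$.

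Split $\Gamma$ along the first crack. Call a piece \emph{heavy} if it costs more than $2h/3$. There is at most one such piece. The others satisfy $\sum k_i^\kappa\le\beta h^\kappa$, where $\beta=(2/3)^{\kappa-1}$.

We discard the event that a child has $Z>y/\sqrt\beta$. By Eq.~(\ref{Z}) it has probability $o(1)\phi$. Suppose that every piece either has zero horizontal weight or is covered by (P1). Then the pieces that are not heavy have total horizontal weight at most $\sqrt\beta\,yh^\kappa$. Hence a heavy piece exists, and its weight in the parent exceeds $y'h^\kappa$, where $y'=(1-\sqrt\beta)y$.

We also discard the event that one child has $Z>y'$ while the other has a cheap crossing. By independence and Eq.~(\ref{cross}), it too has probability $o(1)\phi$.

\emph{Horizontal crack.} Here (P1) applies to every piece, so the child containing the heavy piece has $Z>y'$. If $a$ were on the top, both children would have cheap crossings, which we have discarded. So $a$ is on the bottom.

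If the heavy piece is the first one, the lower child has $Y>y'$. Otherwise the first piece is a bottom-top crossing of the lower child, of cost less than $h/3$. The heavy piece then cannot be in the upper child. It is thus in the lower child, with an endpoint on the top of that child. By the second supremum in Eq.~(\ref{Y}), the lower child again has $Y>y'$.

\emph{Vertical crack at $u$.} If $\Gamma$ uses both children and $b$ is on a vertical side, then $T_n(k)$ occurs. We discard this by Eq.~(\ref{T}). In all other cases the first and last pieces have an endpoint on a horizontal side, and the remaining pieces have zero horizontal weight.

The heavy piece is therefore the first or the last. Let $B$ be the child containing it. By Eq.~(\ref{scale}), its weight in $B$ exceeds $y'h^\kappa/c_B$, where $c_B=u^s$ for the left child and $c_B=1-u$ for the right child. There are three cases.
\begin{itemize}
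\item The heavy piece has an endpoint on the bottom. Then $Y(B)>y'/c_B$.
\item It has an endpoint on the top, and $a$ is on the top. The square has a bottom-top crossing of cost at most $h/3$. Both children have $Z(h/3)^\kappa\le3^{-\kappa}/\sqrt\beta<1$, so by (P3) this crossing lies in one child. That child must be $B$, since the other possibility was discarded. Again $Y(B)>y'/c_B$.
\item Neither case holds. Then $a$ is on the bottom, $b$ is on the top, $\Gamma$ uses both children, and its last piece is heavy. By (a) this has probability $o(1)\phi$.
\end{itemize}

Collecting the terms and using the induction hypothesis, we find
\[
\Pb(Y_n>y)\le\rho^{n-1}y'^{-q}\Big(\frac12+\frac12\,\Ex\big[u^{sq}+(1-u)^q\big]\Big)+o(1)\phi
=\Big(\frac{\rho_0}{\rho}+o(1)\Big)\phi .
\]
By Eq.~(\ref{rho0}), one large value of $\kappa$, independent of $n$ and $k$, makes both this bound and Eq.~(\ref{T}) at most $\phi$. This completes the proof of Eq.~(\ref{main}). From now on $\kappa$ is fixed.

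\section{Small world properties of WPSL1}

We now prove (A). Take $k=\rho^{-n/(2p)}$ and let $n\to\infty$. Then $\phi=\rho^{n/2}\to0$, $\eta\to0$ and $J\to\infty$. Fix a generation $m$ and a number $\delta>0$. By Eqs.~(\ref{Z}) and (\ref{cross}), with probability tending to one all blocks of generation $m$ have $X>k/3$ and $Zk^\kappa\le s\delta$.

On this event, split any path in $\mathcal P_n$ of cost at most $k/3$ along the blocks of generation $m$. Every piece except the first and the last joins two boundary points of its block and is not a crossing. By (P2), these pieces have total displacement at most $\delta$. So the path begins and ends in blocks of generation $m$ that are within distance $\delta$ of each other. For periodic boundaries we start a new piece whenever the path wraps around, and measure distance on the torus.

To pass to $\mathcal L_N$, take $n=\lfloor\log_{30}N\rfloor$. The expected sum of $|B|^{-1/2}$ over generation $n$ is $4^n$. Hence all blocks of that generation have area at least $25^{-n}$, except with probability at most $(4/5)^n$.

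Given such a tree, divide the $N-1$ steps into $n$ equal stretches. Until a specified block of generation $n$ has appeared, each step picks its current ancestor with probability at least $25^{-n}$. The probability that some block of generation $n$ has not appeared by the end is therefore at most
\[
2^nn\exp\big(-25^{-n}\lfloor(N-1)/n\rfloor\big)\to0 .
\]
So $\mathcal L_N$ refines $\mathcal P_n$ with probability tending to one, and by (i) the conclusion about paths holds in $\mathcal L_N$ too.

Choose $0<\theta_0<\ln(1/\rho)/(2p\ln30)$, so that $N^{\theta_0}+1\le k/3$ for large $N$. By the law of large numbers, the fraction of cells of $\mathcal L_N$ in a fixed block $B$ tends to $|B|$. The expected fraction of pairs with $d_{ij}\le N^{\theta_0}$ is thus asymptotically at most the probability that two independent uniform points lie in blocks of generation $m$ within distance $\delta$.

The block containing a uniform point has expected width and height $(5/6)^m$. This probability therefore vanishes as $m\to\infty$ and $\delta\to0$, and (A) is proved.

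\section{Mean geodesic path length of WPSL1}

Let $\Lambda(N)$ be the supremum, over points $a,b$ of the square, of $\Ex\,d(a,b)$ in $\mathcal L_N$. By (i) it is non-decreasing. We first bound $\Lambda$, then show that it has an exponent, and finally compare it with $l$.

\subsection{Routes along the cracks}

Let each block $B$, once it has appeared, split at rate $|B|$. At time $t$ we then see $\mathcal L_N$ with $N-1$ an independent Poisson variable of mean $t$. By monotonicity, $\Lambda(N)$ is at most twice the corresponding supremum at time $t=2N$. Given the tree, $B$ has split by time $t$ with probability at most $\min(1,t|B|)$.

Fix $\mu$ with $(\sqrt2-1)/2<\mu<1/2$. We can choose $r$ slightly larger than $1/2$ so that, with $\nu=r-\mu\in(0,1)$,
\begin{equation}\label{lambda}
\lambda:=\frac1{2(1+\mu)}+\frac1{2-\nu}<1 .
\end{equation}
This is possible because at $r=1/2$ the expression decreases in $\mu$ and equals one at $\mu=(\sqrt2-1)/2$.

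Take a point $z$ on the bottom side of the square. Let $B_j$ be the block of generation $j$ containing it, $x_j$ the width of $B_j$, and $z_j$ the relative position of the point. Put $g(z)=[z(1-z)]^{-\nu/2}\ge1$. Direct integration gives
\[
\int_z^1u^{-\nu}g(z/u)\,du=\frac{(1-z)g(z)}{1-\nu/2}.
\]
Adding the mirror term and the contribution of horizontal cracks, we obtain $\Ex[\,|B_j|^\mu x_j^{-r}g(z_j)]=\lambda^jg(z)$.

Let $D$ be an interval of the bottom side with midpoint $z$ and length $\delta$. If $D$ is not contained in one cell at time $t$, then some $B_j\supset D$ has split by a crack ending in $D$. This has probability at most
\begin{equation}\label{cut}
\sum_j\Ex\big[(\delta/x_j)^r(t|B_j|)^\mu\big]\le C\delta^rt^\mu g(z).
\end{equation}

Now take the crack of a block $B$ that has split. Bisect it repeatedly, stopping at an interval as soon as it is contained in a single cell on \emph{either} side. These cells form a connected set $\mathcal K(B)$ covering the crack. Their number is at most one more than the number of bisections.

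The two sides are independent, given the position and time of the crack. By Eq.~(\ref{cut}), a dyadic interval of relative length $\delta$ is bisected with probability at most $C\delta^{2r}(t|B|)^{2\mu}g(z)^2$. The sum of $g(z)^2$ over the intervals of length $\delta$ is at most $C/\delta$, and $2r>1$. Hence, given the cracks of the ancestors of $B$,
\begin{equation}\label{cover}
\Ex\big[\#\mathcal K(B)+2;\ B\text{ has split}\big]\le C(t|B|)^{2\mu}.
\end{equation}

Let the \emph{family} of $B$ consist of $B$ and all descendants reached using only cracks parallel to its own. Form a set $W(B)$ from the covers $\mathcal K$ of the members that have split, together with the members that are cells. This set is connected and touches all four sides of $B$. Indeed, suppose the crack of $B$ is vertical. Its cover touches the top and the bottom. Each other member is spanned from left to right, either as a cell, or by a horizontal crack, or inductively by its two children joined along their crack.

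For any point $a$, let $B_0\supset B_1\supset\cdots$ now be blocks containing $a$. Since $W(B_{j+1})$ touches the crack of $B_j$, the union of the sets $W(B_j)$ is connected. It contains $W(B_0)$ and a cell containing $a$.

Put $\alpha=2\mu$. The expected sum of $|B'|^\alpha$ over the family of $B$ is
\[
|B|^\alpha\Big[1+2\sum_{i\ge1}(1+\alpha)^{-i}\Big].
\]
Also $\Ex|B_j|^\alpha\le[(2-2^{-\alpha})/(1+\alpha)]^j$ uniformly in $a$, and this is summable in $j$. By Eq.~(\ref{cover}), the union has expected size at most $1+Ct^\alpha$. Taking such a union for each of two points gives
\begin{equation}\label{upper}
\Lambda(N)\le C_\alpha N^\alpha\qquad\text{for every }\alpha>\sqrt2-1 .
\end{equation}

\subsection{Existence of the exponent}

For $M\le N$, let $n_R$ be the number of cells of $\mathcal L_N$ inside the cell $R$ of $\mathcal L_M$. Given $\mathcal L_M$, the variable $n_R-1$ is binomial with parameters $N-M$ and $|R|$. Given $\mathcal L_M$ and all the $n_R$, the interiors of the cells $R$ are independent copies of $\mathcal L_{n_R}$.

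Every cut divides an area uniformly. The areas $|R|$ are therefore distributed as the spacings of $M-1$ uniform points, and $(n_R)$ is a uniform composition of $N$ into $M$ positive parts. Consequently, for every positive integer $j$,
\begin{equation}\label{areas}
\Ex\max_R|R|^j\le j!\,M^{1-j},\qquad \Pb\big(\min_Rn_R\le N/M^4\big)\le M^{-2}.
\end{equation}

Define $\theta=\liminf\ln\Lambda(N)/\ln N$. By Eq.~(\ref{upper}), $\theta\le\sqrt2-1$. Take $\epsilon>0$ with $\alpha=\theta+3\epsilon<1$, and a large $M$ with $\Lambda(M)\le M^{\theta+\epsilon}$. Let $\Pi$ be a cheapest path from $a$ to $b$ in $\mathcal L_M$. By Eq.~(\ref{areas}), for such an $M$ large enough and uniformly in $a,b$,
\[
\Ex\sum_{R\in\Pi}|R|^\alpha\le\Lambda(M)M^{-(1-\epsilon)\alpha}+M\,\Pb\big(\max_R|R|>M^{\epsilon-1}\big)\le\tfrac12 .
\]
Suppose that $\Lambda(j)\le Kj^\alpha$ for all $j<N$. Refining $\Pi$ inside each of its cells and using Jensen's inequality, we find in $\mathcal L_N$ that
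\[
\Ex\,d(a,b)\le\Ex\sum_{R\in\Pi}\Lambda(n_R)\le K\,\Ex\sum_{R\in\Pi}(1+N|R|)^\alpha\le K\big(\Lambda(M)+\tfrac12N^\alpha\big).
\]
The right side is at most $KN^\alpha$ once $N$ is large. Choosing $K$ to cover the smaller values of $N$, we get $\Lambda(N)\le KN^\alpha$ by induction. Hence $\Lambda(N)=N^{\theta+o(1)}$, where $o(1)$ now refers to $N\to\infty$.

It remains to compare $\Lambda$ with $l$. Let $d(a,Q)$ be the least cost of a path from $a$ ending in the cell $Q$. The lower left corners of a block and of its parent either coincide or both lie in the sibling of the block. We can therefore travel from the corner of the square to $Q$ through siblings of $Q$ and of its ancestors.

Given the ancestral cracks and the numbers of cells in the two siblings, each such stage has expected cost at most $\Lambda(N)$. The number of stages is at most the generation of $Q$. The tree of $\mathcal L_N$ is a random binary search tree, so the expected sum of these generations is $2N\sum_{j=2}^N1/j\le2N\ln N$. It follows that
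\begin{equation}\label{avg}
\Ex\,\frac1N\sum_Qd(a,Q)\le2(1+\ln N)\Lambda(N),\qquad \Ex\,l\le4(1+\ln N)\Lambda(N).
\end{equation}
Together with (A), this gives $\theta\ge\theta_0>0$.

For the reverse comparison take $M=\lfloor N^\epsilon\rfloor$, and let $R\ni a$ and $R'\ni b$ be cells of $\mathcal L_M$. Join $a$ to a cell $Q$ inside $R$, then $Q$ to a cell $Q'$ inside $R'$, and then $Q'$ to $b$. Average over $Q$ and $Q'$.

If every $n_R$ exceeds $N/M^4$, the middle stage costs on average at most $M^8l$. The opposite event has probability at most $M^{-2}$, and conditionally on it the expected value of $d(a,b)$ is at most $M\Lambda(N)$. Applying Eq.~(\ref{avg}) inside $R$ and $R'$ gives
\[
\Ex\,d(a,b)\le2(1+\ln N)\,\Ex\big[\Lambda(n_R)+\Lambda(n_{R'})\big]+M^8\,\Ex\,l+\Lambda(N)/M .
\]
By Jensen's inequality and Eq.~(\ref{areas}), the first term is at most $N^{(1-\epsilon)\theta+o(1)}$, uniformly in $a$ and $b$. This is negligible compared with $\Lambda(N)$, because $\theta>0$. Taking the supremum over $a$ and $b$, we obtain $\Ex\,l\ge\Lambda(N)N^{-8\epsilon}/2$ for large $N$. Since $\epsilon$ is arbitrary, this and Eq.~(\ref{avg}) prove (B).

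\section{Summary and Conclusions}

We have shown that the dual of WPSL1 is not a small world. Almost all pairs of its blocks are separated by at least a power of $N$, and the average of $l$ grows as $N^{\theta+o(1)}$ with $0<\theta\le\sqrt2-1$. The logarithmic law reported in Ref.~\cite{MH} can therefore hold only as an approximation over a finite range of sizes. The other findings of that work, on degrees, clustering and multifractality, are not addressed here.

The mechanism is geometric. Long thin blocks give straight shortcuts, but two of them on opposite sides of a crack usually lie at different heights. Passing from one to the other requires a turn, and by Eq.~(\ref{main}) short paths that turn become exponentially rare with the number of generations. This mismatch has no counterpart in the series-parallel graph, whose parts are glued at single points.

We have not determined $\theta$. The lower bound supplied by the proof is very small and says nothing about the lattice sizes accessible to simulation. It also remains open whether $\ln l/\ln N$ converges to $\theta$ in probability for individual realizations.

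\end{document}
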